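\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rR}{\mathrm R}
\newcommand{\rH}{\mathrm H}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
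\newtheorem{construction}[thm]{Construction}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Local and global weight-monodromy]{Nearby cycles of intersection complexes and the global weight-monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Deligne's weight-monodromy conjecture over a $p$-adic field is equivalent to a local statement, namely the mixed characteristic analogue of Gabber's theorem on the nearby cycles of intersection complexes. It is enough to know this statement for isolated conical singularities. It is also enough to know it in dimension $d$ up to an error of $o(d)$ in the weights.

To prove this, we compute the punctual constituents of the nearby cycles on a cone from the weight spectral sequence of its base. Hard Lefschetz then shows that any failure of purity in the cohomology of a variety appears at the vertex of the cone over one of its powers.
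\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares two forms of the weight-monodromy conjecture in mixed characteristic. The global form concerns the cohomology of smooth proper varieties, and the local form concerns nearby cycle sheaves. Our main result is that the local form for intersection complexes implies the global form. We also prove the converse. We do not prove either conjecture, and we obtain no new unconditional case of the global one.

Throughout, $K$ is a finite extension of $\mathbf Q_p$ with residue field $k$, and $\ell\neq p$ is a prime.

\subsection{The two conjectures}

The following conjecture is due to Deligne.

\begin{conjecture}[Global weight-monodromy]\label{conj:global}
For every smooth proper $K$-scheme $Y$ and every $j$, the representation $\rH^j(Y_{\overline K},\Ql)$ is monodromy-pure of weight $j$.
\end{conjecture}

Its equal characteristic analogue is a theorem \cite{Weil2,Ito}. Over $K$ it is known for surfaces \cite{RZ,dJ} and for complete intersections in toric varieties \cite{Scholze}. See \cite{Wear,IZ,Nakkajima} for some more recent cases. M.\,Saito \cite{Saito} reduced it to the nondegeneracy of certain pairings on a semistable special fiber.

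In equal characteristic, Gabber proved a local refinement: the nearby cycles of a pure perverse sheaf are monodromy-pure \cite[Theorem 5.1.2]{BB}. For intersection complexes, the mixed characteristic analogue is as follows.

\begin{conjecture}[Local weight-monodromy for intersection complexes]\label{conj:local}
Let $\X$ be a finite type $\O_K$-scheme whose generic fiber $X$ has pure dimension $d$. Then the perverse sheaf $\rR\Psi_\X\IC_X$ is monodromy-pure of weight $d$.
\end{conjecture}

This sheaf is known to be mixed \cite{GH}. Hansen and Zavyalov show that its weights lie in $[0,2d]$, even for rigid spaces \cite[Theorem 3.2.8]{HZ}. For smooth $X$, they use tilting to prove monodromy-purity on a cofinal family of models \cite[Theorem 1.4.3]{HZ}. They note that this does not give Conjecture~\ref{conj:global}, and express the hope that it can be combined with further ideas to approach it \cite[Remark 1.4.4]{HZ}. We show that the missing input is exactly the same statement with one singular point allowed in the generic fiber.

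\begin{thm}[Corollary~\ref{cor:local-global} and Theorem~\ref{thm:converse}]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj:global} holds.
\item Conjecture~\ref{conj:local} holds.
\item Conjecture~\ref{conj:local} holds whenever $\X$ is the affine cone over a projective $\O_K$-scheme with smooth generic fiber.
\item There is a function $\varepsilon(d)=o(d)$ such that, for every $\X$ as in Conjecture~\ref{conj:local}, the kernel of the monodromy operator $N$ on $\rR\Psi_\X\IC_X$ has weights $\leq d+\varepsilon(d)$.
\end{enumerate}
\end{thm}

\begin{rmk}
One can also ask for Gabber's theorem for all pure perverse sheaves of geometric origin. That statement contains Conjecture~\ref{conj:global} tautologically, since $\rH^j(Y_{\overline K},\Ql)$ is such a sheaf on a point. In Theorem~\ref{thm:main} the coefficients are constant, and the cohomology of $Y$ has to be recovered indirectly.
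\end{rmk}

\subsection{From cones to cohomology}

The local-to-global implication holds for each variety separately. Call a flat projective model $\Y\subset\P^r_{\O_K}$ of a smooth variety of pure dimension $n$ \emph{pure} if $\rR\Psi_\Y\Ql[n]$ is monodromy-pure of weight $n$. The theorem of Hansen--Zavyalov provides such a model for every smooth projective variety (Lemma~\ref{lem:pure-model}).

\begin{thm}[Theorem~\ref{thm:cones}]\label{thm:intro-cones}
Let $\Y$ be a pure model of $Y$, and let $\cC_m$ be the affine cone over the Segre embedding of $\Y^m$. Its generic fiber $C_m$ has dimension $d=mn+1$. If Conjecture~\ref{conj:global} fails for $Y$ in some degree, then for every sufficiently large even $m$ the kernel of $N$ on $\rR\Psi_{\cC_m}\IC_{C_m}$ has a constituent of weight $d+1$ supported at the vertex.
\end{thm}

Here is the idea. The stalk of the intersection complex at the vertex of a cone is the primitive cohomology of the base. This alone does not help, because passing to a stalk is not perverse exact. We look instead at the punctual constituents, which do define an exact functor. They turn out to be a module $P(E)$ of \emph{coboundaries} in the first page $E$ of the weight spectral sequence (Proposition~\ref{prop:vertex}).

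As a matter of linear algebra, $P(E)$ can be pure while the cohomology of $E$ is not (Example~\ref{ex}). However, hard Lefschetz on $Y$ shows that impure cohomology forces an $\slt\times\slt$-representation consisting of cocycles to meet the coboundaries, either in $E$ or in its dual. Counting invariants in tensor powers then produces an \emph{invariant} coboundary. This is the constituent of weight $d+1$.

\begin{rmk}
Several ingredients are classical. Lefschetz structures on the weight spectral sequence go back to Deligne and M.\,Saito (see \cite{GNA,Saito}), where they are used together with a positivity property that we do not have. Lemma~\ref{lem:ddc} is an algebraic form of the symplectic $d\delta$-lemma of Merkulov \cite{Merkulov} and Guillemin. Lemma~\ref{lem:punctual} is the description of punctual summands by intersection forms, as in \cite{dCM}. The use of tensor powers to sharpen a weight estimate follows Deligne \cite[1.8.4]{Weil2} and Gabber.
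\end{rmk}

\subsection{From cohomology to nearby cycles}

For the converse, we first observe that Conjecture~\ref{conj:global} controls nearby cycles at the generic points of a smooth special fiber. We then apply an exact integral transform that moves any given constituent to such a generic point. The transform rests on the familiar fact that a Kummer twist along enough hyperplanes concentrates cohomology in one degree (compare \cite{GL}).

\subsection{Terminology}\label{sec:terminology}

Sheaves have $\Ql$-coefficients, and $\IC_X$ is normalized to be perverse. Nearby cycles live on Deligne's topos. We fix a lift of Frobenius and so regard a mixed perverse sheaf on that topos as a mixed perverse sheaf $\F$ on the special fiber $\X_s$, together with a nilpotent map $N\colon\F\to\F(-1)$. Weights do not depend on this choice \cite[Theorems 1.1.1--1.1.3]{HZ}. We say that $\F$ is \emph{monodromy-pure of weight $w$} if
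\[
N^a\colon\gr^W_{w+a}\F\to\gr^W_{w-a}\F(-a)
\]
is an isomorphism for all $a\geq0$. This property passes to direct summands and finite direct images, and it can be checked after a finite extension of $K$. Over an algebraically closed field we omit Tate twists.

We use the following facts freely.
\begin{itemize}
\item The functor $\rR\Psi$ is perverse exact. It commutes with smooth pullback, proper pushforward, duality and exterior products \cite[\S4]{Illusie}.
\item The functors $\gr^W_i$ are exact \cite[5.3.5]{BBD}.
\item Over $\overline k$, a pure complex is a direct sum of shifted simple perverse sheaves \cite[5.3.8, 5.4.5]{BBD}. Over $\overline K$, the same holds for the proper direct image of the constant sheaf on a smooth variety \cite[6.2.5]{BBD}.
\item Hard Lefschetz holds for pure perverse sheaves on projective $k$-schemes \cite[5.4.10]{BBD}.
\end{itemize}

\section{Lefschetz complexes}

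This section contains the linear algebra behind Theorem~\ref{thm:intro-cones}. All vector spaces are finite dimensional over $\Ql$.

\subsection{Slopes}

We begin with a way to measure the failure of monodromy-purity.

\begin{defn}
An \emph{$N$-module} is a vector space $V=\bigoplus_i V_i$, graded by \emph{weight}, with an operator $N$ of weight $-2$. It is \emph{pure of weight $w$} if $N^a\colon V_{w+a}\to V_{w-a}$ is bijective for all $a\geq0$. We set $V\sh c_i=V_{i-c}$.

Every $N$-module is a direct sum of graded Jordan blocks. A block with weights $c+b,c+b-2,\dots,c-b$ is pure of weight $c$. The integers $c$ that occur are the \emph{slopes} of $V$. We write $V\leq w$ (resp.\ $V\geq w$) if all slopes are $\leq w$ (resp.\ $\geq w$).
\end{defn}

Thus $\sh c$ adds $c$ to all slopes, and duality changes their signs.

\begin{lemma}\label{lem:slopes}
Let $V$ be an $N$-module.
\begin{enumerate}
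\item We have $V\leq w$ (resp.\ $V\geq w$) if and only if $N^a\colon V_{w+a}\to V_{w-a}$ is injective (resp.\ surjective) for all $a\geq0$.
\item The condition $\leq w$ passes to submodules and extensions. The condition $\geq w$ passes to quotients. If $V\leq w$ and $V'\subset V$ is pure of weight $w$, then $V/V'\leq w$.
\item There is a largest submodule $V^{\geq w}$ with slopes $\geq w$. It is functorial in $V$, and $V/V^{\geq w}\leq w-1$.
\item Pure $N$-modules of weight $0$ form a tensor category equivalent to the category of representations of $\slt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is checked on a Jordan block, and (2) follows from (1) by the snake lemma. For (3), take the sum of the blocks of slope $\geq w$. By (2), every submodule with slopes $\geq w$ maps to zero in the quotient by this sum. Part (4) is the classification of representations of $\slt$.
\end{proof}

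\subsection{Harmonic classes}

We now axiomatize the first page of the weight spectral sequence and give a criterion for its cohomology to be pure.

\begin{defn}\label{def:lefschetz}
A \emph{Lefschetz complex} is a representation $E=\bigoplus E^j_i$ of $\slt\times\slt$ with a differential $\partial$, subject to the following conditions.
\begin{enumerate}
\item The first factor defines the \emph{degree} $j$ and has raising and lowering operators $L$ and $\Lambda$. The second factor defines the \emph{weight} $i$ and has lowering operator $N$.
\item We have $\partial(E^j_i)\subset E^{j+1}_{i-1}$ and $\partial^2=0$, and $\partial$ commutes with $L$ and $N$.
\item The cohomology $H(E)$ satisfies hard Lefschetz: $L^j\colon H^{-j}(E)\to H^j(E)$ is bijective for all $j\geq 0$.
\end{enumerate}
\end{defn}

In particular, $E$ is a pure $N$-module of weight $0$, and $H(E)$ is an $N$-module. With the usual signs, duals and tensor products of Lefschetz complexes are Lefschetz complexes. We write $\mathfrak l$ for the first copy of $\slt$.

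Put $\partial'=[\Lambda,\partial]$. This operator has degree $-1$ and weight $-1$, and it commutes with $N$. Since $\partial$ is a highest weight vector of degree $1$ for $\mathfrak l$ acting on $\operatorname{End}(E)$, we have $[L,\partial']=\partial$ and $[\Lambda,\partial']=0$. Applying $[\Lambda,-]$ twice to $\partial^2=0$ gives
\[
\partial\partial'+\partial'\partial=0,\qquad \partial'^2=0.
\]
So $E$ is an $\mathfrak l$-equivariant module over the exterior algebra $A$ on $\partial$ and $\partial'$. The operator $T=\partial\partial'$ commutes with $\mathfrak l$.

\begin{defn}
For a Lefschetz complex $E$, we define $N$-submodules
\[
B=\im\partial,\qquad Z=\ker\partial\cap\ker\partial',\qquad J=\im T,\qquad U=Z^{\geq0}
\]
of $E$, and the $N$-module
\[
P(E)=B^1/LB^{-1}.
\]
The elements of $U$ are called \emph{harmonic}. We write $J(E)$, $U(E)$, and so on when $E$ varies.
\end{defn}

The submodules $J\subset Z$ are stable under $\mathfrak l$. By Lemma~\ref{lem:slopes}, $U$ is $\mathfrak l$-stable and pure of weight $0$. Hence it is a subrepresentation for $\slt\times\slt$.

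\begin{lemma}\label{lem:ddc}
As an $A$-module, a Lefschetz complex is the direct sum of a free module and a module on which $\partial=\partial'=0$.
\end{lemma}

\begin{proof}
We ignore $N$ and the weights in this proof.

\emph{Step 1. Reduction to $T=0$.} Choose an $\mathfrak l$-stable complement $M$ to $\ker T$. The map $A\otimes M\to E$ is injective on the socle, hence injective. Let $F$ be its image. Since $A$ is self-injective, the restriction map $\Hom_A(E,F)\to\Hom_A(F,F)$ is a surjection of $\mathfrak l$-modules. So the identity of $F$ has an invariant lift, and $E=F\oplus E'$ compatibly with $A$ and $\mathfrak l$. We have $TE'\subset E'\cap F=0$, and $F$ is acyclic. Thus we may replace $E$ by $E'$.

\emph{Step 2. If $T=0$, then $\partial=0$.} Now $B\subset Z$. Put $Q=E/Z$ and $Q'=\ker(\partial\colon Q\to Z)$. There is an exact sequence
\[
0\to Z/B\to H(E)\to Q'\to0
\]
compatible with $L$.

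Consider the maps $L^j$ from degree $-j$ to degree $j$. On $Z/B$ they are surjective because $Z$ is an $\mathfrak l$-module, and injective by hard Lefschetz on $H(E)$. So the graded dimension of $Z/B$ is symmetric about $0$, and hence so is that of $B$.

On $Q'$ they are injective because $Q$ is an $\mathfrak l$-module, and surjective by hard Lefschetz on $H(E)$. So the graded dimension of $Q/Q'$ is symmetric about $0$. Since $\partial\colon Q/Q'\to B$ is a bijection of degree $1$, the graded dimension of $B$ is also symmetric about $1$. This forces $B=0$. Thus $\partial=0$, and therefore $\partial'=0$.
\end{proof}

\begin{cor}\label{cor:ddc}
For a Lefschetz complex $E$, there are isomorphisms of $N$-modules:
\begin{enumerate}
\item $Z/J\simeq H(E)$, induced by $Z\subset\ker\partial$;
\item $P(E)\simeq J^{\mathfrak l}\sh1$;
\item $J(E^\vee)\simeq J(E)^\vee\sh{-2}$ and $P(E^\vee)\simeq P(E)^\vee$.
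\end{enumerate}
\end{cor}

\begin{proof}
The map in (1) is bijective for free and for trivial $A$-modules, so Lemma~\ref{lem:ddc} applies. For the same reason, the sequences of $N$-modules
\[
0\to J^j\to B^j\xrightarrow{\partial'}J^{j-1}\sh1\to0
\]
are exact. They are compatible with $L$, because $[L,\partial']=\partial$ vanishes on $B$. Since $L\colon J^{-1}\to J^1$ is bijective, we obtain
\[
P(E)\simeq(J^0/LJ^{-2})\sh1\simeq J^{\mathfrak l}\sh1.
\]

For (3), the morphism $T\colon E\to E\sh2$ has image $J\sh2$. Up to signs, its transpose is the operator $T$ of $E^\vee$. Hence $J(E^\vee)\simeq(J\sh2)^\vee$ compatibly with $\mathfrak l$. The last isomorphism now follows from (2).
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $U\cap J=0$ holds both for $E$ and for $E^\vee$. Then $H(E)$ is pure of weight $0$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:slopes} throughout. Since $J^{\geq0}\subset U\cap J=0$, we have $J\leq-1$. The same statement for $E^\vee$ gives $J\geq-1$ by Corollary~\ref{cor:ddc}(3). So $J$ is pure of weight $-1$.

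Now $Z/U\leq-1$, and $J$ injects into $Z/U$. Therefore $Z/(U+J)\leq-1$. By Corollary~\ref{cor:ddc}(1), there is an exact sequence
\[
0\to U\to H(E)\to Z/(U+J)\to0.
\]
It shows that $H(E)\leq0$. Applying this to $E^\vee$ gives $H(E)\geq0$.
\end{proof}

\subsection{Tensor powers}

The module $P(E)$ sees only the $\mathfrak l$-invariant part of $J$. Moreover, a nonzero element of $U\cap J$ need not violate the purity of $J$. Tensor powers remove both difficulties.

\begin{prop}\label{prop:amplify}
Suppose that $U\cap J\neq0$. Then, for every sufficiently large even $m$, the module $P(E^{\otimes m})$ contains a nonzero vector of weight $1$ killed by $N$.
\end{prop}

\begin{proof}
Let $u=\dim U$, and let $v$ be the dimension of the image of $U$ in $H(E)$. By assumption $v<u$. Write $\mathfrak g=\slt\times\slt$ and $m=2a$. Let $c$ bound the absolute values of the degrees and weights in $E$.

There are at most $(ca+1)^2$ isomorphism classes of irreducible $\mathfrak g$-modules in $U^{\otimes a}$, and each has dimension at most $(ca+1)^2$. Denote their dimensions by $n_\alpha$ and their multiplicities by $m_\alpha$. Since $U$ is self-dual as a $\mathfrak g$-module, the Cauchy--Schwarz inequality gives
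\[
\dim(U^{\otimes m})^{\mathfrak g}=\sum m_\alpha^2\geq\frac{(\sum m_\alpha n_\alpha)^2}{\sum n_\alpha^2}\geq\frac{u^m}{(ca+1)^6}.
\]
For large $m$ this exceeds $v^m$, which is the dimension of the image of $U^{\otimes m}$ in $H(E^{\otimes m})=H(E)^{\otimes m}$. So there is a nonzero $x\in(U^{\otimes m})^{\mathfrak g}$ with zero cohomology class.

Both $\partial$ and $\partial'$ act on $E^{\otimes m}$ by the signed Leibniz rule, so $x\in Z(E^{\otimes m})$. Corollary~\ref{cor:ddc}(1) then gives $x\in J(E^{\otimes m})$. Being $\mathfrak g$-invariant, $x$ lies in $J(E^{\otimes m})^{\mathfrak l}$, has weight $0$, and is killed by $N$. We conclude by Corollary~\ref{cor:ddc}(2).
\end{proof}

\begin{cor}\label{cor:linear}
Suppose that $H(E)$ is not pure of weight $0$. Then, for every sufficiently large even $m$, either $P(E^{\otimes m})$ or its dual contains a nonzero vector of weight $1$ killed by $N$.
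\end{cor}

\begin{proof}
By Proposition~\ref{prop:criterion}, we can apply Proposition~\ref{prop:amplify} to $E$ or to $E^\vee$. In the second case, use Corollary~\ref{cor:ddc}(3).
\end{proof}

\begin{example}\label{ex}
The tensor powers are necessary. Let $E$ have basis $e,Le,x,Nx,y,Ny$. Here $e$ has degree $-1$ and weight $0$, while $x$ and $y$ have degree $0$ and weight $1$. Set $\partial e=Nx$ and $\partial y=Le$, and let $\partial$ kill the other basis vectors.

Then $H(E)$ is spanned by $x$ and $Ny$, and $N$ acts on it by zero. So $H(E)$ is not pure, although $P(E)=\Ql\cdot Le$ is pure of weight $0$. The failure appears in $P(E\otimes E)$, through the invariant coboundary $x\otimes Nx-Nx\otimes x$.
\end{example}

\section{Nearby cycles on cones}

In this section, $Y$ is a smooth projective $K$-scheme of pure dimension $n\geq1$. We prove Theorem~\ref{thm:intro-cones} by realizing $P(E)$ at the vertex of a cone.

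\subsection{The Lefschetz complex of a pure model}

We first check that the theory of the previous section applies to every $Y$.

\begin{lemma}\label{lem:pure-model}
The variety $Y$ has a pure model.
\end{lemma}

\begin{proof}
Start from any flat projective model. Cover $Y^{\mathrm{an}}$ by finitely many affinoids that are \'etale over the closed unit polydisc. By Raynaud's theory, after blowing up an ideal containing a power of $p$, these affinoids are the generic fibers of an open cover of the formal completion. The blow-up is still flat and projective.

By \cite[Theorem 1.4.3]{HZ}, the nearby cycles of $\Ql$ are monodromy-pure of weight $0$ on any admissible formal scheme with such a cover. They agree with the algebraic nearby cycles by \cite[Theorem A.4.4]{HZ}.
\end{proof}

\begin{construction}
Let $\Y\subset\P^r_{\O_K}$ be a pure model, and put $\F=\rR\Psi_\Y\Ql[n]$. Define
\[
E(\Y)^j_i=\rH^j(\Y_{\overline s},\gr^W_{n+i}\F).
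\]
Let $\partial$ be the connecting map of the weight filtration. Let $L$ be the cup product with the hyperplane class, and let $N$ be induced by the monodromy operator of $\F$.
\end{construction}

\begin{lemma}\label{lem:page}
Let $\Y$ be a pure model and $E=E(\Y)$.
\begin{enumerate}
\item The complex $E$ is a Lefschetz complex.
\item Conjecture~\ref{conj:global} holds for $Y$ if and only if $H(E)$ is pure of weight $0$.
\item With its Segre embedding, $\Y^m$ is a pure model of $Y^m$, and $E(\Y^m)\simeq E^{\otimes m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\partial$, $L$ and $N$ commute. The operator $L$ extends to an action of $\slt$ by hard Lefschetz for the pure perverse sheaves $\gr^W_{n+i}\F$. The operator $N$ does so because $\F$ is monodromy-pure. These extensions are functorial, so the two actions commute.

The space $E^j_i$ has Frobenius weight $n+i+j$. Hence the spectral sequence of the weight filtration degenerates on the second page, and
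\[
H^j(E)_i\simeq\gr^W_{n+j+i}\rH^{n+j}(Y_{\overline K},\Ql)
\]
compatibly with $L$ and $N$. This proves (2). Hard Lefschetz for $Y_{\overline K}$ gives condition (3) of Definition~\ref{def:lefschetz}, which completes the proof of (1).

For (3), we have $\rR\Psi_{\Y^m}\Ql[mn]\simeq\F^{\boxtimes m}$. The weight filtration is the product filtration, and $N$ is the sum of the operators on the factors. So this sheaf is monodromy-pure of weight $mn$. Its filtered cohomology complex is the $m$-th tensor power of that of $\F$, and the Segre hyperplane class is the sum of the hyperplane classes of the factors.
\end{proof}

\subsection{Punctual constituents}

Let $o$ be a rational point of a finite type $k$-scheme, and let $\delta_o$ be the skyscraper sheaf at $o$. For a mixed perverse sheaf $\G$ with a monodromy operator, define an $N$-module by
\[
\mu_o(\G)_i=\Hom_{\overline k}(\delta_o,\gr^W_i\G).
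\]
The functor $\mu_o$ is exact, because pure perverse sheaves are geometrically semisimple. For the same reason, it commutes with duality. We compute it with the following lemma.

\begin{lemma}\label{lem:punctual}
Let $\iota\colon\{o\}\to X$ be a closed point of a variety over an algebraically closed field. Let $M$ be a direct sum of shifted simple perverse sheaves on $X$. Then the adjunction map $M\to\iota_*\iota^*M$ induces an isomorphism
\[
\Hom(\delta_o,\pH^aM)\xrightarrow{\ \sim\ }\im\big(\rH^a(\iota^!M)\to\rH^a(\iota^*M)\big).
\]
\end{lemma}

\begin{proof}
Since $\pH^a(\iota_*\iota^*M)=\iota_*\rH^a(\iota^*M)$, adjunction gives a map $\Hom(\delta_o,\pH^aM)\to\rH^a(\iota^*M)$ that is natural in $M$. To see that it is injective with the stated image, we may assume that $M$ is a simple perverse sheaf.

The claim is clear for $M=\delta_o$. Otherwise $\iota^!M$ lies in positive degrees and $\iota^*M$ lies in negative degrees, so both sides vanish.
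\end{proof}

Fix a pure model $\Y\subset\P^r_{\O_K}$. Let $\cC\subset\mathbf A^{r+1}_{\O_K}$ be the affine cone over $\Y$, with generic fiber $C$, and let $o\in\cC_s$ be the vertex. Let $\pi\colon\widetilde\cC\to\Y$ be the total space of $\O(-1)$, with zero section $z$. The natural map $f\colon\widetilde\cC\to\cC$ is proper. It contracts the zero section to the vertex section and is an isomorphism elsewhere.

\begin{prop}\label{prop:vertex}
There is an isomorphism of $N$-modules
\[
\mu_o(\rR\Psi_\cC\IC_C)\simeq P(E(\Y))\sh{n+1}.
\]
\end{prop}

\begin{proof}
Write $E=E(\Y)$ and $\F=\rR\Psi_\Y\Ql[n]$.

\emph{Step 1. A formula on either geometric fiber.} Let $G$ be a perverse sheaf on a geometric fiber of $\Y$. Suppose that $M=\rR f_*\pi^*G[1]$ is a sum of shifted simple perverse sheaves. The map
\[
G[-1]\simeq z^!\pi^*G[1]\to z^*\pi^*G[1]\simeq G[1]
\]
is the cup product with the Euler class $-L$ of $\O(-1)$. By base change and Lemma~\ref{lem:punctual}, restriction to the zero section therefore identifies
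\begin{equation}\label{eq:image}
\Hom(\delta_o,\pH^aM)\simeq L\,\rH^{a-1}(G)\subset\rH^{a+1}(G).
\end{equation}
Here $o$ denotes the vertex of the fiber in question.

\emph{Step 2. The generic fiber.} Restriction to the zero section defines a morphism over $K$,
\[
\pH^0(\rR f_*\Ql[n+1])\to\iota_*\rH^{n+1}(Y_{\overline K},\Ql).
\]
Over $\overline K$, the source is the direct sum of $\IC_C$ and a sheaf supported at the vertex. By \eqref{eq:image} and hard Lefschetz, the second summand maps isomorphically onto the target. So the morphism is surjective with kernel $\IC_C$.

Put $\G=\rR\Psi_{\widetilde\cC}\Ql[n+1]\simeq\pi^*\F[1]$. Taking nearby cycles gives an exact sequence
\begin{equation}\label{eq:ses}
0\to\rR\Psi_\cC\IC_C\to\pH^0(\rR f_*\G)\xrightarrow{\rho}\iota_*\rH^1(\Y_{\overline s},\F)\to0,
\end{equation}
in which $\rho$ is induced by the restriction map $\pi^*\F[1]\to z_*\F[1]$.

\emph{Step 3. The special fiber.} Put $M_i=\rR f_*\pi^*(\gr^W_{n+i}\F)[1]$. The perverse sheaf $\pH^aM_i$ is pure of weight $n+1+i+a$. Hence the spectral sequence that computes $\pH^\bullet(\rR f_*\G)$ from the $\pH^aM_i$ degenerates on the second page. It identifies $\gr^W_{n+1+i}\pH^0(\rR f_*\G)$ with the middle cohomology of
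\[
\pH^{-1}M_{i+1}\to\pH^0M_i\to\pH^1M_{i-1}.
\]
The three terms are geometrically semisimple, so $\Hom_{\overline k}(\delta_o,-)$ commutes with taking this cohomology. By \eqref{eq:image} and its naturality, this functor turns the complex into
\[
LE^{-2}_{i+1}\xrightarrow{\pm\partial}LE^{-1}_i\xrightarrow{\pm\partial}LE^0_{i-1},
\]
regarded as a subcomplex of $E$. All these identifications commute with $N$. Since $LE^{-1}=E^1$, we obtain
\[
\mu_o\big(\pH^0(\rR f_*\G)\big)\simeq\big(\ker(\partial|_{E^1})/LB^{-1}\big)\sh{n+1}.
\]

The restriction map to the zero section respects the filtrations induced by that of $\F$. By Step 1, on the first pages it gives the inclusion of the above subcomplex into $E$. So $\mu_o(\rho)$ is the natural map
\[
\ker(\partial|_{E^1})/LB^{-1}\to H^1(E),
\]
shifted by $\sh{n+1}$. The kernel of this map is $B^1/LB^{-1}=P(E)$. We conclude by applying the exact functor $\mu_o$ to \eqref{eq:ses}.
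\end{proof}

\subsection{Global results}

We can now combine the geometry with the linear algebra.

\begin{thm}\label{thm:cones}
Let $\Y$ be a pure model of $Y$, and suppose that Conjecture~\ref{conj:global} fails for $Y$. Let $m$ be a sufficiently large even integer, let $\cC_m$ be the cone over $\Y^m$, and put $d=mn+1$. Then the kernel of $N$ on $\rR\Psi_{\cC_m}\IC_{C_m}$ has a constituent of weight $d+1$ supported at the vertex. In particular, Conjecture~\ref{conj:local} fails for $\cC_m$.
\end{thm}

\begin{proof}
Put $\G=\rR\Psi_{\cC_m}\IC_{C_m}$ and $E=E(\Y)$. Lemma~\ref{lem:page}(3) and Proposition~\ref{prop:vertex} give
\[
\mu_o(\G)\simeq P(E^{\otimes m})\sh d.
\]
The Verdier dual of $\G$ is $\G(d)$, so $P(E^{\otimes m})$ is self-dual.

By Lemma~\ref{lem:page}(2), $H(E)$ is not pure of weight $0$. Corollary~\ref{cor:linear} therefore produces a nonzero vector in $\mu_o(\G)_{d+1}$ killed by $N$. Since $\mu_o$ is exact, we get $\mu_o(\ker N)_{d+1}\neq0$.

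Finally, on a monodromy-pure perverse sheaf of weight $d$, the kernel of $N$ has weights $\leq d$. So $\G$ is not monodromy-pure of weight $d$.
\end{proof}

\begin{cor}\label{cor:local-global}
In Theorem~\ref{thm:main}, condition (2) implies (3) and (4), and each of (3) and (4) implies (1).
\end{cor}

\begin{proof}
The first assertion is clear. Suppose that (1) fails. By Chow's lemma and resolution of singularities, the cohomology of a smooth proper variety is a direct summand of that of a smooth projective one. So (1) fails for a connected smooth projective $Y$, necessarily of positive dimension. Lemma~\ref{lem:pure-model} and Theorem~\ref{thm:cones} then give a cone $\cC$, of some relative dimension $d$, which violates (3).

Put $\G=\rR\Psi_\cC\IC_C$. For $a\geq1$, the nearby cycles of $\IC_{C^a}$ on $\cC^a$ are $\G^{\boxtimes a}$. The kernel of $N$ on this sheaf contains $(\ker N)^{\boxtimes a}$, so it has a constituent of weight $ad+a$. Any function as in (4) would satisfy $\varepsilon(ad)\geq a$ for all $a$, which is impossible. So (4) fails as well.
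\end{proof}

\section{From the global conjecture to the local one}

It remains to prove that (1) implies (2) in Theorem~\ref{thm:main}. A smooth proper scheme over a finite extension of $K$ is also smooth and proper over $K$. So Conjecture~\ref{conj:global} for $K$ implies the same conjecture for its finite extensions, and we enlarge $K$ freely in this section.

\subsection{Generic purity}

We first pass from the stalks of a local system to its nearby cycles at generic points.

\begin{lemma}\label{lem:generic}
Let $\Pi$ be a smooth $\O_K$-scheme of finite type and relative dimension $b$. Let $V$ be a lisse sheaf on $\Pi_K$ whose stalk at every closed point is monodromy-pure of weight $w$. Then $\rR\Psi_\Pi V[b]$ is monodromy-pure of weight $w+b$ on a dense open subset of $\Pi_s$.
\end{lemma}

\begin{proof}
Choose a finite \'etale cover $\Pi'_K\to\Pi_K$ on which $V$ has pro-$\ell$ monodromy. Let $\Pi'$ be the normalization of $\Pi$ in $\Pi'_K$. After enlarging $K$ and normalizing again, $\Pi'$ is smooth over $\O_K$ at the generic points of its special fiber, by Epp's theorem (see \cite[Lemma 2.13]{dJ}). After removing a nowhere dense closed subset of $\Pi_s$, we may assume that $\Pi'$ is smooth.

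The map $\Pi'\to\Pi$ is finite, and $V$ is a direct summand of the direct image of its pullback. So we may replace $\Pi$ by $\Pi'$ and assume that $V$ has pro-$\ell$ monodromy.

Choose a lattice in $V$. By Abhyankar's lemma and purity of the branch locus, each finite quotient of this lattice extends to a locally constant sheaf on $\Pi$ after we adjoin a root of a uniformizer to $K$. Smooth morphisms are locally acyclic. Hence $\rR\Psi_\Pi V$ is a lisse sheaf in degree $0$, and its stalk at a closed point is Galois-equivariantly isomorphic to the stalk of $V$ at an unramified lift of that point.

The graded pieces of its monodromy filtration are therefore lisse and pointwise pure of the required weights. They are pure because $\Pi_s$ is smooth.
\end{proof}

\subsection{An exact transform}

Assume that $K$ contains the $\ell$-th roots of unity, and fix a nontrivial character $\chi$ of $\mu_\ell$.

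\begin{construction}
Let $t>r$ be a multiple of $\ell$. The $\ell$-th power map $[\ell]\colon\P^{t-1}_{\O_K}\to\P^{t-1}_{\O_K}$ is a quotient by $\mu_\ell^t/\mu_\ell$. Let $\K$ be the direct summand of $[\ell]_*\Ql$ on which this group acts through $(\zeta_i)\mapsto\chi(\zeta_1\cdots\zeta_t)$.

Let $\Pi$ be the $\O_K$-scheme of $t$-tuples $(h_1,\dots,h_t)$ of linear forms on $\P^r$ without a common zero. It is smooth, of some relative dimension $b$. The morphism
\[
\phi\colon\P^r\times\Pi\to\P^r\times\P^{t-1},\qquad(x,h)\mapsto\big(x,[h_1(x):\dots:h_t(x)]\big)
\]
is smooth. For a complex $G$ on either fiber of $\P^r$, put
\[
\cR_t(G)=\rR\mathrm{pr}_{2*}\,\phi^*(G\boxtimes\K)[b].
\]
This is a complex on the corresponding fiber of $\Pi$.
\end{construction}

\begin{lemma}\label{lem:transform}
The functor $\cR_t$ has the following properties.
\begin{enumerate}
\item It is perverse exact and commutes with nearby cycles.
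\item Over $k$, it sends pure perverse sheaves of weight $w$ to pure perverse sheaves of weight $w+b$.
\item Let $G$ be a nonzero perverse sheaf on $\P^r_{\overline k}$. For all sufficiently large $t$, the complex $\cR_t(G)$ is nonzero at the generic point of $\Pi_{\overline s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\K$ is lisse of rank one on the open torus and vanishes on the coordinate hyperplanes. Up to shift and twist, its Verdier dual is the analogous sheaf for $\chi^{-1}$. So $\K$ is both the $!$-extension and the $*$-extension of its restriction to the torus.

For perverse $G$, it follows that the perverse sheaf $\phi^*(G\boxtimes\K)[b]$ is both the $!$-extension and the $*$-extension of its restriction to $\{h_1\cdots h_t\neq0\}$. This open set is affine over $\Pi$, so Artin vanishing gives perverse exactness.

Since $\K$ is a summand of the finite direct image of a constant sheaf on a smooth $\O_K$-scheme, we have $\rR\Psi\K\simeq\K$, and $\K$ is pure of weight $0$ over $k$. The rest of (1), and also (2), follow because $\phi$ is smooth and $\mathrm{pr}_2$ is proper.

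For (3), let $H_1,\dots,H_t$ be geometric generic hyperplanes. Up to a shift, the generic stalk of $\cR_t(G)$ is the compactly supported cohomology of $\P^r\smallsetminus\bigcup H_i$ with coefficients in a rank one twist of $G$. The twist has order $\ell$, so it is trivial modulo the maximal ideal of the coefficient ring and does not affect the Euler characteristic. By inclusion and exclusion, this Euler characteristic is
\[
\sum_{a\geq0}(-1)^a\binom ta e_a,
\]
where $e_a$ is the Euler characteristic of $G$ on a geometric generic linear subspace of codimension $a$.

Let $c$ be the dimension of the support of $G$. Then $e_a=0$ for $a>c$. A generic subspace of codimension $c$ meets the support in a nonempty finite set, at whose points $G$ is nonzero and concentrated in degree $-c$. So $e_c\neq0$, and the sum is a nonzero polynomial in $t$.
\end{proof}

\begin{thm}\label{thm:converse}
Conjecture~\ref{conj:global} implies Conjecture~\ref{conj:local}.
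\end{thm}

\begin{proof}
The question is local on $\X$. After compactifying an affine open subscheme, we may assume that $X$ is closed in $\P^r_K$. We regard $F=\IC_X$ as a perverse sheaf on $\P^r_K$ and take nearby cycles on $\P^r_{\O_K}$.

\emph{Step 1. The sheaf $\cR_t(\rR\Psi F)$ is generically monodromy-pure of weight $d+b$.} Let $g\colon X'\to X_{\mathrm{red}}$ be a projective resolution of singularities. Over $\overline K$, the sheaf $F$ is the sum of the simple summands of $\pH^0(\rR g_*\Ql[d])$ with $d$-dimensional support. The corresponding projector is Galois invariant, so $F$ is a direct summand over $K$.

Let $W$ be the pullback of $[\ell]$ along the smooth morphism $X'\times\Pi_K\to\P^{t-1}_K$. Then $W$ is smooth, and the projection $g'\colon W\to\Pi_K$ is projective. By base change and exactness of $\cR_t$, the sheaf $\cR_t(F)$ is a direct summand of $\pH^0(\rR g'_*\Ql[d+b])$.

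The morphism $g'$ is smooth over a dense open subset of $\Pi_K$. There we have $\cR_t(F)=V[b]$ for a direct summand $V$ of $\rR^dg'_*\Ql$. By Conjecture~\ref{conj:global}, the stalks of $V$ at closed points are monodromy-pure of weight $d$. The closure of the complement of this open subset does not contain the generic point of $\Pi_s$, so we may remove it. The claim now follows from Lemma~\ref{lem:generic} and Lemma~\ref{lem:transform}(1).

\emph{Step 2. End of the proof.} The sheaf $\rR\Psi F$ is mixed. For $a\geq0$, let $G$ be the kernel or the cokernel of
\[
N^a\colon\gr^W_{d+a}\rR\Psi F\to\gr^W_{d-a}\rR\Psi F(-a).
\]
By Lemma~\ref{lem:transform}(1) and (2), $\cR_t(G)$ is the corresponding kernel or cokernel for $\cR_t(\rR\Psi F)$. Step 1 shows that it vanishes at the generic point of $\Pi_s$ for every $t$. Hence $G=0$ by Lemma~\ref{lem:transform}(3).
\end{proof}

\section{Questions}

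We close with two questions about how far Theorem~\ref{thm:main} can be sharpened.

\begin{question}
Does Conjecture~\ref{conj:local} for isolated \emph{hypersurface} singularities already imply Conjecture~\ref{conj:global}?
\end{question}

The cones in Theorem~\ref{thm:cones} are usually far from being complete intersections, so the approximation method of \cite{Scholze} does not apply to them directly.

\begin{question}
Can the exponent $m$ in Theorem~\ref{thm:cones} be chosen independently of $Y$?
\end{question}

The proof of Proposition~\ref{prop:amplify} bounds $m$ in terms of the dimension of $E(\Y)$ and the range of its gradings. In Example~\ref{ex}, the value $m=2$ suffices.

\begin{thebibliography}{GNA90}

\bibitem[BB93]{BB} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16, Part 1 (1993), 1--50.

\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

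\bibitem[dCM05]{dCM} M. A. de Cataldo and L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 693--750.

\bibitem[Del80]{Weil2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[GH07]{GH} U. G\"ortz and T. Haines, \emph{The Jordan--H\"older series for nearby cycles on some Shimura varieties and affine flag varieties}, J. reine angew. Math. 609 (2007), 161--213.

\bibitem[GL96]{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996), 501--606.

\bibitem[GNA90]{GNA} F. Guill\'en and V. Navarro Aznar, \emph{Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. 61 (1990), 133--155.

\bibitem[HZ23]{HZ} D. Hansen and B. Zavyalov, \emph{Arithmetic properties of $\ell$-adic \'etale cohomology and nearby cycles of rigid analytic spaces}, arXiv preprint, 2023.

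\bibitem[Ill94]{Illusie} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994), 9--57.

\bibitem[Ito05]{Ito} T. Ito, \emph{Weight-monodromy conjecture over equal characteristic local fields}, Amer. J. Math. 127 (2005), 647--658.

\bibitem[IZ26]{IZ} K. Ito and H. Zou, \emph{Semisimplicity, purity and Mumford--Tate conjecture for hyper-K\"ahler varieties}, arXiv:2610.07890.

\bibitem[Mer98]{Merkulov} S. Merkulov, \emph{Formality of canonical symplectic complexes and Frobenius manifolds}, Int. Math. Res. Not. (1998), no. 14, 727--733.

\bibitem[Nak26]{Nakkajima} Y. Nakkajima, \emph{A wide class of new examples where the monodromy-weight conjecture holds}, arXiv:2612.24613.

\bibitem[RZ82]{RZ} M. Rapoport and T. Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. 68 (1982), 21--101.

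\bibitem[Sai00]{Saito} M. Saito, \emph{Monodromy filtration and positivity}, arXiv:math/0006162.

\bibitem[Sch12]{Scholze} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

\bibitem[Wea23]{Wear} P. Wear, \emph{Perfectoid covers of abelian varieties and the weight-monodromy conjecture}, arXiv:2303.05610.

\end{thebibliography}

\end{document}
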